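\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{definitions}[subsection]{Definitions}
\newtheorem{example}[subsection]{Example}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{facts}[subsection]{}

\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Integ}{\mathbb{Z}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
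\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{On the stable rigidity of affine hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring $B$ is \textit{stably rigid} if every locally nilpotent derivation of every polynomial ring $B[T_1,\dots,T_N]$ vanishes on $B$. We prove that, in characteristic zero and for every $n\ge2$, a very general hypersurface of degree at least $4$ in $\aff^n$ (at least $5$ if $n=7$) is stably rigid. The same holds for hypersurface sections of any affine variety of dimension $n$. In fact these varieties carry no nontrivial algebraic spray. We also prove that a general hypersurface of given degree and large dimension is a surjective image of an affine space. Hence a smooth affine variety that is an image of an affine space need not be elliptic in the sense of Gromov.
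\end{abstract}

\maketitle

\section{Introduction}

A domain $B$ of characteristic zero is called \textit{rigid} when it has no nonzero locally nilpotent derivation, and \textit{stably rigid} when, for each $N\ge0$, all locally nilpotent derivations of $B[T_1,\dots,T_N]$ vanish on $B$. The second property is the one needed for cancellation: a stably rigid affine domain can be recovered, as a subring, from any polynomial ring over it.

Throughout, $\bk$ is an algebraically closed field of characteristic zero. Chitayat and Daigle \cite{CDa} ask which of the Pham-Brieskorn rings
$$
B_{a_1,\dots,a_n}=\bk[X_1,\dots,X_n]/\lb X_1^{a_1}+\cdots+X_n^{a_n}\rb \qquad (n\ge3)
$$
have these two properties. For later work on rigidity, see \cite{CDu} and the survey \cite{Chi}. For stable rigidity, the basic results are these:

\begin{theorem}\label{known}
\mbox{\ }
\begin{enumerate}
\item The ring $B_{a_1,\dots,a_n}$ is stably rigid whenever $\sum_i 1/a_i\le 1/(n-2)$.
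\item An affine $\bk$-domain $B$ is stably rigid whenever the images of the nonconstant morphisms from $\aff^1$ to the smooth locus of $\Spec B$ have non-dense union. This holds if the smooth locus has nonnegative logarithmic Kodaira dimension.
\end{enumerate}
\end{theorem}

Part (a) is due to Freudenburg and Moser-Jauslin \cite{FMJ} for $n=3$ and to \cite{CDa} in general. Part (b) is essentially the cancellation theorem of Iitaka and Fujita \cite{IF}; see also \cite{Dry}. It applies to a general hypersurface of degree $d\ge n$ in $\aff^n$.

Both parts rest on a shortage of polynomial curves. That approach ends at $d=n$, because a hypersurface of degree $d<n$ is covered by lines. Rigid varieties covered by polynomial curves can be obtained from non-ruledness or from the absence of cylinders \cite{Kol95,DK}, but those arguments do not give stable rigidity.

The opposite of stable rigidity is measured by Gromov's notion of an \textit{elliptic} variety (Definitions~\ref{defs}). Here one has:

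\begin{theorem}\label{kus}
Every elliptic variety is a surjective image of an affine space.
\end{theorem}

This is due to Kusakabe \cite{Kus}. For smooth projective varieties, the converse amounts (by \cite{AKZ}) to Gromov's question \cite{Gro} whether unirational varieties are elliptic; see \cite{DKZ} for recent positive cases.

We show that stable rigidity holds in a fixed degree in all dimensions, and that the converse of Theorem~\ref{kus} is false for smooth affine varieties. Put
$$
\delta(n)=4\ \text{ if } n\neq7,\qquad \delta(7)=5 .
$$

\begin{theorem}\label{main}
Let $n\ge2$ and $d\ge\delta(n)$.
\begin{enumerate}
\setlength{\itemsep}{1.5mm}
\item If $f$ is a very general polynomial of degree $d$, then $\bk[X_1,\dots,X_n]/\lb f\rb$ is stably rigid.
\item More generally, if $A=\bk[X_1,\dots,X_N]/I$ is \textbf{any} domain of dimension $n$ and $f$ is a very general polynomial of degree $d$, then $A/\lb f\rb$ is stably rigid.
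\item If $n\ge3$ and $a_i>\delta(n)$ for all $i$, then a very general deformation of $B_{a_1,\dots,a_n}$ by terms of lower weight is stably rigid.
\item If $n$ is large enough with respect to $d$, then a general hypersurface of degree $d$ in $\aff^n$ is a surjective image of an affine space.
\item For all large $n$ there is a smooth quartic hypersurface in $\aff^n$, defined over $\Rat$, which is a surjective image of an affine space, is stably rigid, and is not elliptic.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are special cases of Theorem~\ref{bertini}, and (c) is Corollary~\ref{PB}. Part (d) is Theorem~\ref{image} and (e) is Corollary~\ref{nonelliptic}. In (a), (b), (c) and (e) we prove more than stable rigidity: the identity map has no nontrivial polynomial deformation. The method also gives explicit equations. For instance, the hypersurface
$$
u_1(u_1v_1-1)^2+\cdots+u_r(u_rv_r-1)^2+9z^2=9
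$$
is stably rigid for every $r\ge1$ (Example~\ref{quintic}). We do not classify the stably rigid Pham-Brieskorn rings themselves, and we do not answer Gromov's question for projective varieties; see Section~\ref{SEC:remarks}.

\medskip

The idea comes from real geometry. No nonconstant real polynomial curve passes through a point of a bounded component of a real affine variety. We construct a non-archimedean substitute for such a component. A definite quadratic form is replaced by an anisotropic one, whose coefficients are coordinates on the variety itself. A polynomial curve through this region could be rescaled to have a nonconstant reduction, and the reduced equations forbid that.

Several ingredients are borrowed. The rescaling is an analogue of the homogenization of derivations \cite{Dai}. Degenerating a hypersurface to a quadric bundle is a standard device in the rationality problem \cite{Sch}, where the bounds $d\ge5$ and $d\ge4$ were recently reached in all dimensions by Hotchkiss \cite{Hot} and by B\"ohning, von Bothmer, Pirutka and Zhang \cite{BBPZ}. We use no result of these papers, and stable irrationality does not imply rigidity \cite{Pop}. Section~\ref{SEC:images} is a polynomial version of Morin's unirationality construction (see \cite{HMP}), combined with the universality of forms of high strength found by Kazhdan and Ziegler \cite{KZ}.

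\section{Preliminaries}

Varieties are over $\bk$ and are identified with their sets of $\bk$-points. An \textit{affine $\bk$-domain} is a finitely generated $\bk$-algebra that is a domain. An \textit{A-image} is the image of a morphism defined on some affine space.

Let $W$ be a finite-dimensional vector space. A property holds for \textit{general} $G\in W$ if it holds on a nonempty Zariski open set. It holds for \textit{very general} $G\in W$ if the set where it holds is Zariski dense and contains the complement of a countable union of proper closed subsets. Density is included so that the phrase has content when $\bk$ is countable.

\begin{definitions}\label{defs}
Let $B$ be an affine $\bk$-domain and $X=\Spec B$.
\begin{itemize}
\item A \textit{homotopy} of $B$ is a $\bk$-homomorphism $\sigma:B\to B[t]$ such that $\sigma(b)\equiv b \pmod t$ for all $b\in B$. Equivalently, it is a morphism $X\times\aff^1\to X$ that is the identity at $t=0$. We call $B$ (or $X$) \textit{homotopically rigid} if the inclusion $B\subset B[t]$ is its only homotopy.
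\item A \textit{spray} on a smooth variety $Y$ is a vector bundle $\pi:E\to Y$ with a morphism $s:E\to Y$ that agrees with $\pi$ on the zero section. It is \textit{trivial} if $s=\pi$. The variety $Y$ is \textit{elliptic} if it has a spray such that every $s|_{E_y}:E_y\to Y$ has surjective differential at $0$.
\end{itemize}
\end{definitions}

\begin{lemma}\label{consequences}
Let $B$ be a homotopically rigid affine $\bk$-domain and $X=\Spec B$.
\begin{enumerate}
\item $B$ is stably rigid.
\item If $B[T_1,\dots,T_N]=B'[T_1',\dots,T_N']$ is also a polynomial ring in $N$ variables over a $\bk$-subalgebra $B'$, then $B'=B$.
\item If $X$ is smooth then every spray on $X$ is trivial. If moreover $\dim X>0$, then $X$ is not elliptic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $D$ be a locally nilpotent derivation of $B[T]=B[T_1,\dots,T_N]$. It vanishes on units, so it is $\bk$-linear. Suppose that $D(b)\neq0$ for some $b\in B$, and choose $c\in\bk^N$ with $D(b)|_{T=c}\neq0$. The homomorphism $\exp(tD):B\to B[T][t]$, followed by the substitution $T=c$, is a homotopy that moves $b$. This is a contradiction.

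(b) By (a), each $\partial/\partial T_i'$ vanishes on $B$, so $B\subseteq B'$. The two rings have the same transcendence degree and $B$ is algebraically closed in $B[T]$, so $B=B'$.

(c) If $e$ is a section of $E$, then $(x,t)\mapsto s(t\,e(x))$ is a homotopy, so $s(e(x))=x$ for all $x$. Since $X$ is affine, every point of $E$ lies on a section.
\end{proof}

The \textit{strength} of a form $q$ of positive degree is the least $s$ such that $q=g_1h_1+\cdots+g_sh_s$ for some forms $g_i,h_i$ of positive degree. A nonzero linear form has infinite strength.

\begin{facts}\label{facts}
The following known results are used in Section~\ref{SEC:images} only.
\begin{enumerate}
\item Given $r$ and $d$, there is a number $s$ with the following property. If $r$ forms with degrees in $\{1,\dots,d\}$, in any number of variables, are such that every nontrivial linear combination of those of a given degree has strength greater than $s$, then they form a regular sequence \cite[Theorem~A]{AH}.
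\item Fix $m$ and $d$, and let $q$ be a general form of degree $d$ on $\bk^n$. For $n$ large, the $m$-dimensional subspaces on which $q$ vanishes form a smooth connected subvariety $F$ of the Grassmannian, of codimension $\binom{m+d-1}{d}$, with canonical bundle $\OO_F\big(\binom{m+d-1}{m}-n\big)$ \cite{DM}. In particular $F$ is a Fano variety for $n$ large.
\item Let $F$ be a smooth Fano variety and $U\subseteq F$ an open set whose complement has codimension at least $2$. Every finite subset of $U$ lies in the image of a morphism $\proj^1\to U$ \cite[V.2.13, IV.3.9 and II.3.7]{Kol}.
\end{enumerate}
\end{facts}

\section{Homotopies over a valued field}

\begin{notation}
Extend the $3$-adic absolute value of $\Rat$ to an absolute value $|\cdot|$ on $\bk$. Let $\OO$ be the valuation ring, $\mm$ its maximal ideal and $\tilde\bk=\OO/\mm$. The group $|\bk^*|$ is divisible, and $2\neq0$ in $\tilde\bk$. The reduction of a polynomial $F$ with coefficients in $\OO$ is denoted $\tilde F$, and $\mm[x]$ is the set of polynomials in $x$ with all coefficients in $\mm$. We write $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_r)$, where $r\ge0$.
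\end{notation}

\begin{definition}\label{confining}
A polynomial $G_0\in\bk[x]$ is \textit{confining} if there exist
\begin{itemize}
\item a finite, possibly empty, family of new variables $\xi=(\xi_i)_{i\in J}$,
\item elements $q_i\in\OO[x]$ and $\epsilon_i\in\mm\setminus\{0\}$ for $i\in J$, and $\Phi\in\OO[x,\xi]$,
\item a rational function field $\kappa=\tilde\bk(\tau_1,\dots,\tau_s)$ and a point $P\in\kappa^n\times\kappa^J$,
\end{itemize}
for which the following hold.
\begin{itemize}
\item[(i)] The substitution $\xi_i=q_i/\epsilon_i$ turns $\Phi$ into $G_0$.
\item[(ii)] The polynomials $\tilde\Phi$ and $\tilde q_i$ $(i\in J)$ vanish at $P$, and their differentials at $P$ are linearly independent.
\item[(iii)] Every common zero $\gamma\in\kappa[t]^n\times\kappa[t]^J$ of these polynomials with $\gamma(0)=P$ is constant.
\end{itemize}
\end{definition}

\begin{definition}
An ideal $I$ of $\bk[x,y]$ is \textit{in standard position} if there are $R_1,\dots,R_r\in I$ and $h\in\bk[x,y]$ such that
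$$
R_j\in y_j+\mm[x,y],\qquad h\in1+\mm[x,y],\qquad hI\subseteq\lb R_1,\dots,R_r\rb .
$$
When $r=0$, the zero ideal is in standard position.
\end{definition}

\begin{lemma}\label{position}
Let $I$ be a prime ideal of $\bk[X_1,\dots,X_{n+r}]$ whose zero set has dimension $n$. Then $I$ is in standard position in some affine-linear system of coordinates $(x,y)$.
\end{lemma}

\begin{proof}
Choose coordinates in which the origin is a smooth point of the zero set, with tangent space $y=0$. There are $R_1,\dots,R_r\in I$ with linear parts $y_1,\dots,y_r$, and they generate $I$ in the local ring at the origin. So $hI\subseteq\lb R_1,\dots,R_r\rb$ for some $h$ with $h(0)=1$. Put $(x,y)=(cx',cy')$ with $c\in\bk^*$. If $|c|$ is small enough, then $c^{-1}R_j\in y_j'+\mm[x',y']$ and $h\in1+\mm[x',y']$.
\end{proof}

\begin{theorem}\label{criterion}
Let $I\subset\bk[x,y]$ be in standard position, let $G_0\in\bk[x]$ be confining, and let $G\in G_0+\mm[x,y]$. If $B=\bk[x,y]/(I+\lb G\rb)$ is a domain of dimension $n-1$, then $B$ is homotopically rigid.
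\end{theorem}

\begin{proof}
We keep the notation of the two definitions. Embed $X=\Spec B$ in the affine space with coordinates $(x,\xi,y)$ by setting $\xi_i=q_i/\epsilon_i$. Then $X$ satisfies the equations
\begin{equation}\label{system}
R_j=0\quad(1\le j\le r),\qquad q_i-\epsilon_i\xi_i=0\quad(i\in J),\qquad \Phi+(G-G_0)=0 .
\end{equation}
These have coefficients in $\OO$, and their reductions are
\begin{equation}\label{reduced}
y_j=0,\qquad \tilde q_i=0,\qquad\tilde\Phi=0 .
\end{equation}
The number of unknowns exceeds the number of equations by $n-1$.

Let $K$ be the completion of $\bk(\tau_1,\dots,\tau_s)$ for the Gauss norm. Its residue field is $\kappa$, and $|K^*|=|\bk^*|$. Let $\Omega$ be the set of solutions of \eqref{system} that have coordinates in the valuation ring of $K$ and reduce to $(P,0)$. The polynomial $h$ does not vanish on $\Omega$, so $I$ does. Hence $\Omega\subseteq X(K)$.

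By \ref{confining}(ii) and Hensel's lemma, the projection of $\Omega$ to suitable $n-1$ coordinates is a product of open unit discs, which is Zariski dense in $K^{n-1}$. The zero set of a nonzero element of $B$ has dimension less than $n-1$, also after extending scalars to $K$. Therefore
\begin{equation}\label{dense}
\text{no nonzero element of $B$ vanishes identically on $\Omega$.}
\end{equation}

Suppose that $\sigma$ is a homotopy of $B$ other than the inclusion. It moves some coordinate function $b$, so some positive power of $t$ has a nonzero coefficient in $\sigma(b)$. By \eqref{dense}, this coefficient is nonzero at some $\omega\in\Omega$. Evaluating $\sigma$ at $\omega$ gives a nonconstant solution
$$
\gamma(t)=\omega+\gamma_1t+\cdots+\gamma_et^e
$$
of \eqref{system}, where the $\gamma_l$ are vectors over $K$. Let $\rho=\max_{l\ge1}\|\gamma_l\|^{1/l}>0$, where $\|\cdot\|$ is the maximum norm. Since $|K^*|=|\bk^*|$ is divisible, there is $a\in\bk$ with $|a|=1/\rho$. Then $\|a^l\gamma_l\|\le1$ for all $l\ge1$, with equality for some $l$. So $\gamma(at)$ reduces to a nonconstant solution of \eqref{reduced} over $\kappa[t]$ whose value at $t=0$ is $(P,0)$. This contradicts \ref{confining}(iii).
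\end{proof}

\section{Stable rigidity of hypersurfaces}

We now construct confining polynomials of small degree.

\begin{lemma}\label{anisotropic}
Let $\kappa=\tilde\bk(\tau_1,\dots,\tau_s)$ and let $\mu_1,\dots,\mu_p$ be Laurent monomials in $\tau_1,\dots,\tau_s$ whose exponent vectors are pairwise distinct modulo $2$. If $g_1,\dots,g_p\in\kappa[t]$ satisfy $\sum_i\mu_ig_i^2=1$, then $g_1,\dots,g_p\in\kappa$.
\end{lemma}

\begin{proof}
Suppose that $e=\max_i\deg g_i>0$. The coefficient of $t^{2e}$ gives $\sum_i\mu_i\alpha_i^2=0$ with $\alpha_i\in\kappa$ not all zero. For the lexicographic valuation $\kappa^*\to\Integ^s$, the nonzero terms of this sum have values that are pairwise distinct modulo $2$. So they cannot cancel.
\end{proof}

\begin{example}\label{quintic}
Let $n=2r+1$ with $r\ge1$, and name the variables $u_1,v_1,\dots,u_r,v_r,z$. Then
$$
G_0=\tfrac19\sum_{i=1}^r u_i(u_iv_i-1)^2+z^2-1
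$$
is confining. Indeed, take $q_i=u_iv_i-1$, $\epsilon_i=3$ and $\Phi=\sum_iu_i\xi_i^2+z^2-1$. Let $P$ be the point $u_i=\tau_i$, $v_i=\tau_i^{-1}$, $z=1$, $\xi=0$. Conditions (i) and (ii) are clear. In a solution over $\kappa[t]$ through $P$, the $u_i$ and $v_i$ are units, hence constant. Then $\xi$ and $z$ are constant by Lemma~\ref{anisotropic}.

The polynomial $G_0$ is irreducible, since $z^2-G_0$ does not involve $z$ and has odd degree. By Theorem~\ref{criterion}, the hypersurface $G_0=0$ is homotopically rigid.
\end{example}

This example has degree $5$ because the square of a quadric is multiplied by a variable. To save one degree, we use quadrics whose leading terms have common factors, and we impose them at different scales.

\begin{proposition}\label{quartic}
For every $n\ge2$ there is a confining polynomial $G_0\in\Rat[x_1,\dots,x_n]$ of degree at most $\delta(n)$.
\end{proposition}

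\begin{proof}
For $n=7$ use Example~\ref{quintic}. For $n=4$ take $G_0=\Phi=x_1x_2x_3x_4-1$, $J=\varnothing$ and $P=(1,1,1,1)$. In all other cases we can write
$$
n=3m+2+e,\qquad m\ge0,\quad e\in\{0,1,2\},\quad\text{with $m\ge2$ if $e=2$.}
$$
Name the variables $u_0,\dots,u_m$, $v_0,\dots,v_m$, $w_1,\dots,w_m$, $z_1,\dots,z_e$, and put $v_{m+1}=1$. Define $q_0,\dots,q_{2m}$ by
$$
q_{2j}=u_jv_j-v_{j+1}\quad(0\le j\le m),\qquad q_{2j-1}=u_{j-1}u_j-w_j\quad(1\le j\le m).
$$
For $1\le j\le m$ we have
\begin{align*}
v_{j-1}\,q_{2j-1}-u_j\,q_{2j-2}&=u_jv_j-v_{j-1}w_j,\\
u_{j-1}\,q_{2j}-v_j\,q_{2j-1}&=v_jw_j-u_{j-1}v_{j+1}.
\end{align*}
Put $(c_{2j-1},c_{2j-1}')=(v_{j-1},u_j)$ and $(c_{2j},c_{2j}')=(u_{j-1},v_j)$. The two identities say that
\begin{equation}\label{syzygy}
\deg(c_iq_i-c_i'q_{i-1})\le2\qquad(1\le i\le2m).
\end{equation}
Let $b_1=u_m$, $b_2=u_0u_m$ and $\epsilon_i=3^{2m+1-i}$ for $0\le i\le 2m$, and define
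$$
\Phi=\xi_0^2+\sum_{i=1}^{2m}\xi_i\,(c_i\xi_i-3c_i'\xi_{i-1})+\sum_{l=1}^eb_lz_l^2-1 .
$$
Since $\epsilon_{i-1}=3\epsilon_i$, the substitution $\xi_i=q_i/\epsilon_i$ turns $\Phi$ into
$$
G_0=\epsilon_0^{-2}q_0^2+\sum_{i=1}^{2m}\epsilon_i^{-2}q_i\,(c_iq_i-c_i'q_{i-1})+\sum_{l=1}^eb_lz_l^2-1 ,
$$
which has degree at most $4$ by \eqref{syzygy}. The reduction of $\Phi$ is diagonal:
$$
\tilde\Phi=\xi_0^2+\sum_{i=1}^{2m}c_i\xi_i^2+\sum_{l=1}^eb_lz_l^2-1 .
$$

Let $\kappa=\tilde\bk(\tau_0,\dots,\tau_m)$ and let $P$ be the point
$$
u_j=\tau_j,\qquad v_j=(\tau_j\tau_{j+1}\cdots\tau_m)^{-1},\qquad w_j=\tau_{j-1}\tau_j,\qquad\xi_0=1,
$$
with all other coordinates zero. It is a zero of $\tilde\Phi$ and of all $\tilde q_i$. After ordering suitably, the Jacobian matrix of the $\tilde q_i$ with respect to the $v_j$ and $w_j$ is triangular at $P$, with diagonal entries $\tau_j$ and $-1$. The $\tilde q_i$ do not involve $\xi_0$, and $\partial\tilde\Phi/\partial\xi_0=2$ at $P$. This proves \ref{confining}(ii).

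Consider a common zero over $\kappa[t]$ whose value at $t=0$ is $P$. From $u_jv_j=v_{j+1}$ and $v_{m+1}=1$, descending induction shows that all $u_j$ and $v_j$ are units of $\kappa[t]$. So the $u_j$, $v_j$ and $w_j$ are constant, and the coefficients $1,c_i,b_l$ of $\tilde\Phi$ are Laurent monomials in $\tau_0,\dots,\tau_m$. The sets of indices at which they have odd exponent are
$$
\varnothing,\qquad\{j\}\ \text{ and }\ \{j,j+1,\dots,m\}\quad(0\le j<m),
$$
together with $\{m\}$ if $e\ge1$ and $\{0,m\}$ if $e=2$. These sets are pairwise distinct; for the last one this uses $m\ge2$. By Lemma~\ref{anisotropic}, the $\xi_i$ and $z_l$ are constant. This proves \ref{confining}(iii).
\end{proof}

The next result is a Bertini theorem for stable rigidity.

\begin{theorem}\label{bertini}
Let $A=\bk[X_1,\dots,X_N]/I$ be a domain of dimension $n\ge2$ and let $f\in\bk[X_1,\dots,X_N]$. Let $W$ be a finite-dimensional vector space of polynomials that contains all polynomials of degree at most $\delta(n)$. Then, for very general $G\in W$, the ring
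$$
B_G=A/\lb f+G\rb
$$
is a homotopically rigid domain. In particular, it is stably rigid.
\end{theorem}

\begin{proof}
The space $W$ contains $1,X_1,\dots,X_N$. By Bertini's theorem there is a dense Zariski open set $W^\circ\subseteq W$ such that $B_G$ is a domain of dimension $n-1$ for all $G\in W^\circ$.

Choose coordinates $(x,y)$ as in Lemma~\ref{position} and $G_0\in\bk[x]$ as in Proposition~\ref{quartic}; then $G_0\in W$. Choose $c\in\bk^*$ with $cf\in\mm[x,y]$, and let
$$
\mathcal W=\{\,G\in W\mid cG-G_0\in\mm[x,y]\,\}.
$$
This set is nonempty and is open for the topology defined by $|\cdot|$, so it is Zariski dense in $W$. If $G\in\mathcal W\cap W^\circ$, then $c(f+G)\in G_0+\mm[x,y]$, and $B_G$ is homotopically rigid by Theorem~\ref{criterion}.

Let $X_G\subseteq\aff^N$ be the zero set of $I+\lb f+G\rb$. For $e\ge1$, let $\Sigma_e$ be the set of $G\in W^\circ$ for which there is a polynomial map $\sigma:\aff^N\times\aff^1\to\aff^N$ of degree at most $e$ such that
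\begin{itemize}
\item $\sigma(p,0)=p$ and $\sigma(p,t)\in X_G$ for all $p\in X_G$ and $t\in\bk$,
\item $\sigma(p,t)\neq p$ for some $p\in X_G$ and $t\in\bk$.
\end{itemize}
For $G\in W^\circ$, the ring $B_G$ is homotopically rigid exactly when $G\notin\bigcup_e\Sigma_e$. Each $\Sigma_e$ is constructible by Chevalley's theorem, and it misses the dense set $\mathcal W\cap W^\circ$. So its closure is a proper subset of $W$. The last assertion follows from Lemma~\ref{consequences}(a).
\end{proof}

\begin{corollary}\label{PB}
Let $n\ge3$ and $a_1,\dots,a_n>\delta(n)$. Let $W$ be spanned by the monomials $X_1^{m_1}\cdots X_n^{m_n}$ with $\sum_im_i/a_i<1$. For very general $G\in W$, the ring
$$
\bk[X_1,\dots,X_n]/\lb X_1^{a_1}+\cdots+X_n^{a_n}+G\rb
$$
is smooth and stably rigid, and its associated graded ring for the weights $1/a_i$ is $B_{a_1,\dots,a_n}$.
\end{corollary}

\begin{proof}
The space $W$ contains all polynomials of degree at most $\delta(n)$, so Theorem~\ref{bertini} applies. Smoothness follows from Bertini's theorem. The last assertion holds because the defining ideal is principal, with leading form $\sum_iX_i^{a_i}$.
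\end{proof}

No bound on $\sum_i1/a_i$ is needed here, in contrast with Theorem~\ref{known}(a).

\begin{corollary}\label{overQ}
Let $n\ge2$ and $d\ge\delta(n)$. The polynomials $f$ with rational coefficients for which $\bk[x_1,\dots,x_n]/\lb f\rb$ is a homotopically rigid domain are Zariski dense among the polynomials of degree at most $d$.
\end{corollary}

\begin{proof}
Let $G_0$ be as in Proposition~\ref{quartic}. The elements of $G_0+3\Integ[x]$ of degree at most $d$ are Zariski dense, and so are those among them that are irreducible over $\bk$. Apply Theorem~\ref{criterion} with $r=0$ and $I=0$.
\end{proof}

\section{Images of affine spaces}\label{SEC:images}

For a vector space $E$, let $S_j(E)$ be the space of forms of degree $j$ on $E$; thus $S_0(E)=\bk$ even when $E=0$. For $x\in E$, let $\partial_x$ be the derivative in the direction $x$. If $p$ is a polynomial on $E$, we write its Taylor expansion at $x$ as
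$$
p(x+z)=\sum_ip_{x,i}(z),\qquad p_{x,i}\in S_i(E).
$$
Define $m_0=0$ and $m_j=m_{j-1}+\dim S_{j-1}(\bk^{m_{j-1}})+1$ for $j\ge1$. Fix $d\ge2$ and $n\ge m_d$, and put
$$
E_j=\bk^{m_j}\quad(0\le j<d),\qquad E_d=\bk^n .
$$
We shall lower the degree of an equation one step at a time, by restricting it to suitable affine subspaces.

\begin{definitions}
Let $1\le j\le d$.
\begin{itemize}
\item Let $q\in S_j(E)$ and let $\lambda:E_{j-1}\to E$ be linear. The pair $(q,\lambda)$ is \textit{regular} if $q\circ\lambda=0$ and the linear map
$$
E\to S_{j-1}(E_{j-1}),\qquad x\mapsto(\partial_xq)\circ\lambda
$$
is surjective. This forces $\lambda$ to be injective. For $j=1$ it means that $q\neq0$.
\item Let $p$ be a polynomial of degree at most $j$ on $E_j$ and let $x\in E_j$. A \textit{regular chain for $p$ at $x$} is a sequence of linear maps $\lambda_i:E_{i-1}\to E_i$ $(1\le i\le j)$ such that each pair
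$$
(p_{x,i}\circ\lambda_j\circ\cdots\circ\lambda_{i+1},\ \lambda_i)
$$
is regular. We say that the chain \textit{ends with} $\lambda_j$.
\end{itemize}
\end{definitions}

\begin{lemma}\label{pieces}
\mbox{\ }
\begin{enumerate}
\item For $1\le j<d$, the set $\mathcal D_j$ of regular pairs in $S_j(E_j)\times\Hom(E_{j-1},E_j)$ is an A-image.
\item Let $T$ be an affine space. Let $M(s)$ be a matrix and $b(s)$ a vector, both polynomial in $s\in T$, with $M(s)$ surjective for every $s$. Then $\{\,(s,x)\mid M(s)x=b(s)\,\}$ is an A-image.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a=m_j-m_{j-1}=\dim S_{j-1}(E_{j-1})+1$. Write $E_j=E_{j-1}\oplus\bk^a$, with coordinates $y_1,\dots,y_a$ on the second summand, and let $\iota$ be the inclusion of the first. The pair $(q,\iota)$ is regular exactly when $q=\sum_iy_ig_i+q'$, where $q'\in\lb y_1,\dots,y_a\rb^2$ and $g_1,\dots,g_a$ span $S_{j-1}(E_{j-1})$. The spanning $a$-tuples form one orbit of $\SL_a$, and the injections $E_{j-1}\to E_j$ form one orbit of $\SL(E_j)$. So $\mathcal D_j$ is an image of the product of $\SL(E_j)$, $\SL_a$ and a vector space. Special linear groups are A-images, because their elements are products of boundedly many elementary matrices.

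(b) The matrix $M$ defines a surjection of free $\bk[T]$-modules, so it has a polynomial right inverse $M'$. The set in question is the image of
$$
(s,z)\mapsto\big(s,\ z+M'(s)(b(s)-M(s)z)\big).\qedhere
$$
\end{proof}

\begin{proposition}\label{morin}
Let $1\le j\le d$ and let $T$ be an affine space. Let $p^s$ be a polynomial of degree at most $j$ on $E_j$ and $\lambda^s:E_{j-1}\to E_j$ a linear map, both depending polynomially on $s\in T$. Assume that $(p^s_{0,j},\lambda^s)$ is regular for every $s$. Then the set
$$
Z=\{\,(s,x)\in T\times E_j\mid p^s(x)=0\,\}
$$
contains an A-image that includes every $(s,x)\in Z$ for which $p^s$ has a regular chain at $x$ ending with $\lambda^s$.
\end{proposition}

\begin{proof}
We use induction on $j$. If $j=1$, then $Z$ itself is an A-image by Lemma~\ref{pieces}(b).

Let $j\ge2$. For $(s,x)\in T\times E_j$, consider the polynomial $p^{s,x}(z)=p^s(x+\lambda^sz)$ on $E_{j-1}$. It has degree at most $j-1$, and its component of degree $j-1$ is
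$$
p^{s,x}_{0,j-1}=(\partial_xp^s_{0,j})\circ\lambda^s+p^s_{0,j-1}\circ\lambda^s .
$$
For each $s$ this is an affine-linear function of $x$ with surjective linear part. By Lemma~\ref{pieces}(a), there are an affine space $T_1$ and a surjection $T_1\to\mathcal D_{j-1}$, which we write $r\mapsto(q^r,\mu^r)$. By Lemma~\ref{pieces}(b), there are an affine space $T_2$ and a surjection
$$
T_2\to\{\,(s,r,x)\mid p^{s,x}_{0,j-1}=q^r\,\}.
$$
We regard $s,r,x$ as functions of $\theta\in T_2$. The family $(p^{s,x},\mu^r)$ over $T_2$ satisfies the hypothesis for $j-1$. Let $Y$ be the A-image in $\{\,(\theta,z)\mid p^{s,x}(z)=0\,\}$ given by induction. The morphism $(\theta,z)\mapsto(s,x+\lambda^sz)$ maps $Y$ onto an A-image contained in $Z$.

Now let $(s,x)\in Z$ have a regular chain $\lambda_1,\dots,\lambda_j=\lambda^s$. Then $\lambda_1,\dots,\lambda_{j-1}$ is a regular chain for $p^{s,x}$ at $0$. Choose $r$ with $(q^r,\mu^r)=(p^{s,x}_{0,j-1},\lambda_{j-1})$, and choose $\theta\in T_2$ over $(s,r,x)$. Then $(\theta,0)\in Y$, and this point maps to $(s,x)$.
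\end{proof}

\begin{lemma}\label{open}
Let $f$ be a polynomial of degree at most $d$ on $E_d$ and let $\lambda:E_{d-1}\to E_d$ be injective. The set of points at which $f$ has a regular chain ending with $\lambda$ is Zariski open, and it depends only on the image of $\lambda$.
\end{lemma}

\begin{proof}
For $g\in\GL(E_{d-1})$, replacing $(\lambda_{d-1},\lambda_d)$ by $(g^{-1}\lambda_{d-1},\lambda_dg)$ preserves regular chains. This proves the second assertion.

For the first, we may assume that $(f_{0,d},\lambda)$ is regular. Put $\lambda_d=\lambda$. The tuples $(x,\lambda_1,\dots,\lambda_{d-1})$ that give regular chains form an open subset $\mathcal C$ of the scheme defined by
$$
\Psi_i:=f_{x,i}\circ\lambda_d\circ\cdots\circ\lambda_i=0\ \text{ in }S_i(E_{i-1})\qquad(2\le i<d).
$$
Fix a point of $\mathcal C$ and write $\Psi_i=q\circ\lambda_i$. Let $\ell$ be a linear form on $E_{i-1}$ and $v\in E_i$. The derivative of $\Psi_i$ with respect to $\lambda_i$, in the direction $z\mapsto\ell(z)v$, is $\ell\cdot\big((\partial_vq)\circ\lambda_i\big)$. By regularity these forms span $S_i(E_{i-1})$. Moreover $\Psi_i$ does not involve $\lambda_1,\dots,\lambda_{i-1}$. So the Jacobian matrix of the $\Psi_i$ with respect to the $\lambda_i$ is block triangular with surjective diagonal blocks. Hence the projection $\mathcal C\to E_d$ is smooth, and its image is open.
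\end{proof}

\begin{lemma}\label{chains}
If $n$ is large enough with respect to $d$, then a general polynomial $f$ of degree $d$ on $E_d$ has a regular chain at each of its zeros.
\end{lemma}

\begin{proof}
Let $E=\bk^{m_d}$. We first prove the following case of the universality theorem of \cite{KZ}.
\begin{quote}\it
There is $\rho$, depending only on $d$, such that if $f_i\in S_i(E_d)$ has strength greater than $\rho$ for $1\le i\le d$, then the map
$$
\Hom(E,E_d)\to\bigoplus_{i=1}^dS_i(E),\qquad\iota\mapsto(f_i\circ\iota)_i
$$
is surjective.
\end{quote}
A nontrivial linear combination of the degree $i$ components of this map has the form $\iota\mapsto\varphi(f_i\circ\iota)$, with $0\neq\varphi\in S_i(E)^*$. Suppose that it has strength at most $s$. Then so have its translates by $\GL(E)$. Since $S_i(E)^*$ is an irreducible $\GL(E)$-module, evaluation at a nonzero vector of $E$ is a linear combination of at most $\dim S_i(E)$ translates of $\varphi$. It follows that $f_i$ has strength at most $s\dim S_i(E)$. By \ref{facts}(a), for suitable $\rho$ the components of the map therefore form a regular sequence. A polynomial ring is free over the subring generated by a homogeneous regular sequence, so the map is surjective.

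Let $2\le i\le d$. The forms in $S_i(E_d)$ of strength at most $\rho$ lie in a closed set of dimension $O(n^{i-1})$, whose codimension exceeds $n$ when $n$ is large. For fixed $x$, the map $f\mapsto f_{x,i}$ is linear and surjective. Counting dimensions, we see that for general $f$ the form $f_{x,i}$ has strength greater than $\rho$ at every $x\in E_d$. Also, $f_{x,1}\neq0$ at every zero $x$ of a general $f$.

Consider the standard inclusions $E_0\subset\cdots\subset E_{d-1}\subset E$. Choose $q_i\in S_i(E)$ such that $q_i|_{E_i}$ forms a regular pair with $E_{i-1}\subset E_i$ for $i<d$, and $q_d$ forms a regular pair with $E_{d-1}\subset E$. Such forms exist by the description in the proof of Lemma~\ref{pieces}(a). Given a zero $x$ of $f$, choose $\iota$ with $f_{x,i}\circ\iota=q_i$ for $1\le i\le d$. The standard inclusions, followed by $\lambda_d=\iota|_{E_{d-1}}$, form a regular chain for $f$ at $x$.
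\end{proof}

\begin{theorem}\label{image}
For each $d\ge2$ there is $n_0(d)$ such that, for $n\ge n_0(d)$, a general hypersurface of degree $d$ in $\aff^n$ is an A-image.
\end{theorem}

\begin{proof}
Let $n$ be large and $f$ general. Let $X$ be the zero set of $f$, and put $q=f_{0,d}$ and $m=m_{d-1}$. By \ref{facts}(b), the $m$-dimensional subspaces $L\subset E_d$ with $q|_L=0$ form a smooth Fano variety $F$ of the expected dimension. Let $U\subseteq F$ be the open set where the map $E_d/L\to S_{d-1}(L)$, $x\mapsto\partial_xq|_L$, is surjective.

We claim that $F\setminus U$ has codimension at least $2$. Fix $L$ and let $q$ range over the forms vanishing on $L$. The above map depends linearly on $q$ and takes all values in $\Hom(E_d/L,S_{d-1}(L))$. Since $n-m>\dim S_{d-1}(L)$, the non-surjective maps have codimension at least $2$. So the bad pairs $(q,L)$ have codimension at least $2$ among the pairs with $q|_L=0$. The claim follows because $q$ is general.

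For $L\in U$, let $X_L\subseteq X$ be the set of points at which $f$ has a regular chain ending with a map whose image is $L$. By Lemmas \ref{open} and \ref{chains}, the $X_L$ form an open cover of $X$. So $X=X_{L_1}\cup\cdots\cup X_{L_r}$ for some $L_1,\dots,L_r\in U$. By \ref{facts}(c), there is a morphism $\aff^1\to U$ whose image contains $L_1,\dots,L_r$. The pullback of the tautological bundle to $\aff^1$ is trivial. This gives a polynomial family $\lambda^s:E_{d-1}\to E_d$ $(s\in\aff^1)$ such that every $(q,\lambda^s)$ is regular and every $L_i$ is the image of some $\lambda^s$.

Apply Proposition~\ref{morin} with $j=d$, $T=\aff^1$ and $p^s=f$. We get an A-image in $\aff^1\times X$ whose projection to $X$ contains every $X_{L_i}$. So $X$ is an A-image.
\end{proof}

\begin{corollary}\label{nonelliptic}
Let $d\ge4$ and $n\ge\max(n_0(d),8)$. A very general hypersurface $X$ of degree $d$ in $\aff^n$ has the following properties, and so does some hypersurface of degree $d$ defined over $\Rat$.
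\begin{enumerate}
\item $X$ is smooth and is a surjective image of an affine space.
\item $X$ is stably rigid.
\item Every spray on $X$ is trivial. In particular, $X$ is not elliptic.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{image}, property (a) holds on a nonempty Zariski open set of polynomials of degree $d$. By Lemma~\ref{consequences}, properties (b) and (c) hold whenever $X$ is homotopically rigid. Now apply Theorem~\ref{bertini} and Corollary~\ref{overQ}.
\end{proof}

By (a), every finite subset of such an $X$ lies on a polynomial curve. So the stable rigidity of $X$ cannot be detected by Theorem~\ref{known}(b).

\section{A remark about the remaining cases}\label{SEC:remarks}

A general quadric in $\aff^n$, $n\ge3$, can be written as $uv=g(z_1,\dots,z_{n-2})$ and is not rigid. So, for very general hypersurfaces in $\aff^n$, Theorems \ref{known}(b) and \ref{main}(a) leave stable rigidity undecided only for cubics with $n\ge4$ and for quartics with $n=7$.

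A graded domain $B=\bigoplus_{i\ge0}B_i$ with $B\neq B_0$ is never homotopically rigid, because of the homotopy that sends $b\in B_i$ to $(1+t)^ib$. For this reason our method reaches the deformations of the Pham-Brieskorn rings but not the rings themselves. It does not apply to projective varieties either. The proof of Theorem~\ref{criterion} uses the fact that a nonconstant polynomial curve is unbounded, and this has no counterpart for rational curves in projective space.

\end{document}
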